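\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amssymb,mathrsfs,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mgn}{\mathcal{M}_{g,n}}
\newcommand{\Mgnbar}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\dd}{\underline{d}}
\newcommand{\Dd}{\overline{D}_{\dd}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Es}{\mathscr{E}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Ns}{\mathscr{N}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\abs}[1]{\left| #1 \right|}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dv}{div}

\title[A short proof of M\"uller's formula]{A short proof of M\"uller's
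formula for the pullback of the theta divisor to $\Mgnbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of M\"uller's formula for the class in $\Pic(\Mgnbar)$
of the closure of the locus where a weighted sum of the marked points, of
degree $g-1$ and with at least one negative weight, is equivalent to an
effective divisor. The formula is read off from the zeros of the canonical
section of the inverse determinant of cohomology. The vanishing orders are
found from a first order deformation, a few exact sequences, and the fact that
a linear series is unramified at a general point.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}
A line bundle of degree $g-1$ on a curve of genus $g$ has Euler characteristic
zero. In a family of such bundles the cohomology is therefore computed locally
by a square matrix, and the bundles having a section are cut out by its
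determinant. For the universal family on $\Pic^{g-1}(C)$ this is the classical
equation of the theta divisor. Applied to a weighted sum of marked points, it
is an equation for the following locus.

\begin{definition}
Let $g \geq 1$, and let $\dd = (d_1, \dots, d_n) \in \mathbb{Z}^n$ have sum
$g-1$ and at least one negative entry. We put
\[
D_{\dd} := \Big\{ [C;\, x_1, \dots, x_n] \in \Mgn \;\Big|\;
h^0\big(C,\, \textstyle\sum_j d_j x_j\big) > 0 \Big\}
\]
and write $\Dd$ for its closure in $\Mgnbar$, with the reduced structure.
\end{definition}

F.~M\"uller \cite[Theorem 5.6]{Mul} proved that
\begin{equation}
\label{eq:class}
\begin{split}
\big[ \Dd \big] ={}& -\lambda + \sum_{j=1}^n \binom{d_j+1}{2} \psi_j
- 0 \cdot \delta_0 \\
& - \sum_{\substack{i,\,S \\ S \subseteq S_+}}
\binom{\abs{d_S-i}+1}{2} \delta_{i:S}
- \sum_{\substack{i,\,S \\ S,\, S^c \not\subseteq S_+}}
\binom{d_S-i+1}{2} \delta_{i:S},
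\end{split}
\end{equation}
where $S_+ := \{ j \mid d_j \geq 0 \}$ and $d_S := \sum_{j \in S} d_j$. The
purpose of this note is to give a direct proof of this formula (Theorem
\ref{thm:main}). Weights equal to zero, which M\"uller treats by pullback, need
no separate discussion. As explained in \cite{Mul}, the formula contains as
special cases F.~Cukierman's class of the Weierstra\ss{} divisor \cite{Cuk} and
the classes of A.~Logan's divisors of pointed curves with a $g^1_g$ \cite{Log}.

M\"uller's proof combines a Grothendieck--Riemann--Roch computation with nine
test families, analysed by limit linear series, and a reduction of the number
of marked points. S.~Grushevsky and D.~Zakharov \cite[Theorem 6]{GZ} gave a
second proof, with rational coefficients. Using test curves, degenerations of
the theta function and a computation in genus two, they find the class of a
divisor first studied by R.~Hain \cite{Hai} and subtract its boundary
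components. S.~Mullane \cite{Mln} approaches the same classes through maps
between moduli spaces and the degeneration of differentials.

The work closest in method to this note is that of J.~L.~Kass and N.~Pagani
\cite{KP}; see also \cite{Dud} and \cite{PRZ}. They compute the pullbacks of
the theta divisors of compactified universal Jacobians. The class in
Proposition \ref{prop:class} below is among their results, and Lemma
\ref{lem:twist} is a one-parameter form of their wall-crossing formula. These
pullbacks can still contain boundary divisors, and for the class of $\Dd$
itself they refer to \cite{Mul}. The general plan of extending a determinant
over the boundary and subtracting its vanishing orders is also well known; for
Weierstra\ss{} points see \cite{Cuk} and \cite{CEG}.

Two short arguments allow us to carry out this plan for $\Dd$. The first shows
that the determinant vanishes simply along $D_{\dd}$ (Proposition
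\ref{prop:reduced}). The second finds the one boundary multiplicity that
twisting does not account for, by factoring a power of the smoothing parameter
out of a single column of a matrix (Lemma \ref{lem:effective}). This is the
source of the absolute value in \eqref{eq:class}. The resulting proof treats
all $g$, $n$ and $\dd$ at once. It uses no test curves, limit linear series,
theta functions, compactified Jacobians or Grothendieck--Riemann--Roch, and it
needs neither the structure of $\Pic(\Mgnbar)$ nor any previously computed
divisor class.

Section \ref{sec:preliminaries} recalls the two standard tools that we need.
Section \ref{sec:main} accounts for the coefficients of $\lambda$, $\psi_j$ and
$\delta_0$. In Section \ref{sec:smoothings} we compute the vanishing order of
the determinant at a reducible curve, and in Section \ref{sec:boundary} we
deduce \eqref{eq:class}.

\subsection*{Notation}
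We work over $\CC$. Divisors and Picard groups are taken on the smooth stack
$\Mgnbar$, with integer coefficients. The universal curve is $\pi \colon
\mathcal{U} \to \Mgnbar$, and $\sigma_1, \dots, \sigma_n$ denote its disjoint
sections as well as their images. We set
\[
\lambda := c_1(\pi_* \omega_\pi), \qquad
\psi_j := c_1(\sigma_j^* \omega_\pi) = -c_1\big(\sigma_j^* \OO(\sigma_j)\big),
\qquad \Ls := \OO_{\mathcal{U}}\big(\textstyle\sum_j d_j \sigma_j\big).
\]
The boundary divisors are $\Delta_0$, whose general member is irreducible, and
$\Delta_{i:S} = \Delta_{g-i:S^c}$, whose general member has two components, one
of them of genus $i$ and carrying the points indexed by $S$. Their classes are
$\delta_0$ and $\delta_{i:S}$. Each $\delta_{i:S}$ occurs exactly once in
\eqref{eq:class}: in the first sum if one of its two labels has $S \subseteq
S_+$, and in the second sum, under either label, otherwise. Finally, $(a)_+ :=
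\max(a, 0)$.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{The determinant of cohomology}
\label{ssec:determinant}
We use the following standard facts, for which see \cite[\S 5]{Mum}, \cite{KM}
and \cite[Chapter XIII, \S 4]{ACG}. Let $X \to B$ be a family of nodal curves
and $\Fs$ a coherent sheaf on $X$, flat over $B$. Near any point $b \in B$
there is a map $\alpha \colon K^0 \to K^1$ of free modules of finite rank whose
kernel and cokernel are, functorially and after any affine base change, $H^0$
and $H^1$ of $\Fs$. After splitting off an invertible block we may assume
$\alpha(b) = 0$.

The line bundles $\det K^1 \otimes (\det K^0)^{-1}$ glue to a line bundle
$\Lambda(\Fs)$ on $B$, the inverse of the \emph{determinant of cohomology}. It
is multiplicative in short exact sequences, and it equals $\det R^1 \otimes
(\det R^0)^{-1}$ when the direct images $R^0$, $R^1$ of $\Fs$ are locally free.
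If $\Fs$ has Euler characteristic zero on the fibers, the determinants $\det
\alpha$ glue to a section $\theta(\Fs)$ of $\Lambda(\Fs)$, which vanishes
exactly where $h^0 > 0$. Both $\Lambda$ and $\theta$ commute with base change.

The cokernel of a nonsingular square matrix over $\CC[[t]]$ has length equal to
the order of its determinant. So if $B = \Spec \CC[[t]]$ and $\Fs$ has no
cohomology on the generic fiber, then
\begin{equation}
\label{eq:length}
H^0(X, \Fs) = 0 \qquad \text{and} \qquad
\ord_t \theta(\Fs) = \length H^1(X, \Fs).
\end{equation}

\subsection{Divisors supported at general points}

\begin{lemma}
\label{lem:general}
Let $C$ be an irreducible projective curve of arithmetic genus $\gamma$ with at
most nodes.
\begin{enumerate}
\item[(a)] Let $V$ be a space of sections of a line bundle on $C$, let $a \geq
0$, and let $p \in C$ be general. The sections in $V$ vanishing to order at
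least $a$ at $p$ form a space of dimension $(\dim V - a)_+$.
\item[(b)] Let $a_1, \dots, a_m$ be integers and $E = \sum_j a_j p_j$, where
$p_1, \dots, p_m \in C$ are general. Then
\[
h^0(C, E) = \begin{cases}
\max(\deg E - \gamma + 1,\, 1) & \text{if all } a_j \geq 0, \\
\max(\deg E - \gamma + 1,\, 0) & \text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In characteristic zero the Wronskian of a basis of $V$ is not identically zero.
At a smooth point where it does not vanish, the vanishing orders of $V$ are $0,
1, \dots, \dim V - 1$. This gives (a).

For (b), split $E = E_+ - E_-$ into its positive and negative parts. Applying
(a) to $H^0(\omega_C)$, one point at a time, gives $h^1(E_+) = (\gamma - \deg
E_+)_+$. By Riemann--Roch, $h^0(E_+) = \max(\deg E_+ - \gamma + 1, 1)$.
Applying (a) in the same way to $H^0(E_+)$ gives $h^0(E) = (h^0(E_+) - \deg
E_-)_+$, which is the claim.
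\end{proof}

\section{The main coefficients}
\label{sec:main}
Put $\theta := \theta(\Ls)$. Since some $d_j$ is negative, Lemma
\ref{lem:general}(b) gives $h^0(C, \sum_j d_j x_j) = 0$ for general points on
any irreducible curve of genus $g$, smooth or nodal. Hence $\theta$ is not
identically zero, either on $\Mgnbar$ or on $\Delta_0$. Its zero set in $\Mgn$
is $D_{\dd}$, which is thus a divisor. We first find the line bundle of which
$\theta$ is a section.

\begin{proposition}
\label{prop:class}
In $\Pic(\Mgnbar)$ we have
$\Lambda(\Ls) = -\lambda + \sum_j \binom{d_j+1}{2} \psi_j$.
\end{proposition}
\begin{proof}
We prove the corresponding formula for every divisor $\Es = \sum_j e_j
\sigma_j$, of any degree. For $\Es = 0$ it holds because $\pi_* \OO = \OO$ and
$R^1 \pi_* \OO = (\pi_* \omega_\pi)^\vee$. In the sequence
\[
0 \to \OO(\Es - \sigma_j) \to \OO(\Es) \to \OO(\Es)|_{\sigma_j} \to 0
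\]
the last term is a line bundle of class $-e_j \psi_j$ on $\sigma_j \cong
\Mgnbar$. Therefore $\Lambda(\OO(\Es)) = \Lambda(\OO(\Es - \sigma_j)) + e_j
\psi_j$. Since $\binom{e+1}{2} - \binom{e}{2} = e$ for all $e \in \mathbb{Z}$,
the formula is preserved when any $e_j$ is raised or lowered by one.
\end{proof}

The next statement shows in particular that the scheme-theoretic pullback of
the theta divisor to $\Mgn$ is the reduced divisor $D_{\dd}$. Its proof uses
the usual obstruction to deforming a section, as in \cite[Chapter XXI]{ACG}.

\begin{proposition}
\label{prop:reduced}
The section $\theta$ vanishes to order one along every irreducible component
$Z$ of $D_{\dd}$.
\end{proposition}
\begin{proof}
We work in an \'etale chart around a general point $b = [C;\, x_1, \dots, x_n]$
of $Z$, and put $L := \OO_C(\sum_j d_j x_j)$. Near $b$ the divisor $Z$ is
smooth, with equation $u = 0$ say, and $h^0$ has the constant value $r :=
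h^0(L) = h^1(L) \geq 1$ on it. Choose $\alpha$ as in Section
\ref{ssec:determinant} with $\alpha(b) = 0$. It is an $r \times r$ matrix with
$r$-dimensional kernel along $Z$, so $\alpha = u \beta$ for a matrix $\beta$ of
regular functions.

Fix $0 \neq f \in H^0(L) = \CC^r$. Inside the tangent space $H^1(C, T_C(-\sum_j
x_j))$ at $b$, let $T_f$ consist of the first order deformations over which $f$
extends to a section of $\Ls$. Over a deformation $v$ the matrix $\alpha$
becomes $\varepsilon\, du(v) \beta(b)$, so
\begin{equation}
\label{eq:Tf}
T_f = \{ v \mid du(v)\, \beta(b) f = 0 \}.
\end{equation}

On the other hand, $v$ is obtained by gluing trivial deformations of pointed
affine open sets by automorphisms $1 + \varepsilon v_{pq}$, where $(v_{pq})$ is
a cocycle of vector fields vanishing at the $x_j$. Viewed as a rational
function, $f$ extends if and only if there are local sections $f_p$ of $L$ with
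$f + \varepsilon f_p = (1 + \varepsilon v_{pq})(f + \varepsilon f_q)$, that is,
with $v_{pq}(f) = f_p - f_q$. So $T_f$ is the kernel of the map induced on
$H^1$ by
\[
df \colon T_C\big(-\textstyle\sum_j x_j\big) \to L.
\]
The function $f$ vanishes at the points of negative weight, so it is not
constant. Hence the cokernel of $df$ has finite support, the map on $H^1$ is
surjective, and $T_f$ has codimension $r \geq 1$. By \eqref{eq:Tf} this forces
$r = 1$ and $\beta(b) \neq 0$. Thus $\theta = u \beta$ with $\beta$ a unit.
\end{proof}

Writing $m_{i:S}$ for the vanishing order of $\theta$ along $\Delta_{i:S}$, we
have shown that
\begin{equation}
\label{eq:reduction}
\big[ \Dd \big] = -\lambda + \sum_{j=1}^n \binom{d_j+1}{2} \psi_j
- \sum_{i,S} m_{i:S}\, \delta_{i:S},
\end{equation}
where each boundary divisor other than $\Delta_0$ is counted once.

\section{Smoothings of reducible curves}
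\label{sec:smoothings}
Fix a divisor $\Delta_{i:S}$ and put $k := i - d_S$. Passing to the label
$(g-i, S^c)$ replaces $k$ by $1-k$. We can therefore choose the label so that
\[
k \geq 1.
\]
Let $C = C_1 \cup_y C_2$ be a general member of $\Delta_{i:S}$, where $C_1$ has
genus $i$ and carries the points indexed by $S$. In particular $C$ does not lie
in $\Dd$, and on each component the $x_j$ and $y$ are general points. The
divisors
\[
A_1 := \sum_{j \in S} d_j x_j \ \text{ on } C_1, \qquad
A_2 := \sum_{j \notin S} d_j x_j \ \text{ on } C_2
\]
have degrees $i-k$ and $g-i-1+k$.

Let $R := \CC[[t]]$, and let $X \to \Spec R$ be the family given by an arc in
$\Mgnbar$ meeting $\Delta_{i:S}$ transversally at $C$. We keep the names
$\sigma_j$ and $\Ls$ for their pullbacks to $X$. By transversality the surface
$X$ is regular. Since $\dv(t) = C_1 + C_2$, the twists $\Ls_a := \Ls(-aC_1)$
satisfy
\[
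\Ls_a|_{C_1} \cong \OO_{C_1}(A_1 + ay), \qquad
\Ls_a|_{C_2} = \OO_{C_2}(A_2 - ay).
\]
On the generic fiber they all agree with $\Ls$ and so have no cohomology. Put
$\ell_a := \length H^1(X, \Ls_a)$. By \eqref{eq:length} we have $m_{i:S} =
\ell_0$.

\begin{lemma}
\label{lem:twist}
We have $\ell_0 = \binom{k}{2} + \ell_k$.
\end{lemma}
\begin{proof}
Since $H^0(X, \Ls_a) = 0$, the sequence $0 \to \Ls_{a+1} \to \Ls_a \to
\Ls_a|_{C_1} \to 0$ gives
\[
0 \to H^0(A_1 + ay) \to H^1(X, \Ls_{a+1}) \to H^1(X, \Ls_a) \to
H^1(A_1 + ay) \to 0.
\]
Hence $\ell_a - \ell_{a+1} = -\chi(C_1, A_1 + ay) = k-1-a$. Now sum over $a =
0, \dots, k-1$.
\end{proof}

It remains to find $\ell_k$. The answer depends on whether $C_1$ carries a
point of negative weight.

\begin{lemma}
\label{lem:noneffective}
If $S \not\subseteq S_+$, then $\ell_k = 0$.
\end{lemma}
\begin{proof}
Consider the sequence
\[
0 \to \OO_{C_1}\big(A_1 + (k-1)y\big) \to \Ls_k|_C \to
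\OO_{C_2}(A_2 - ky) \to 0.
\]
The two divisors have degrees $i-1$ and $g-i-1$, and each has a negative
coefficient. By Lemma \ref{lem:general}(b) neither has a section. So $h^0(C,
\Ls_k|_C) = 0$, and $\theta(\Ls_k)$ does not vanish at $t = 0$.
\end{proof}

\begin{lemma}
\label{lem:effective}
If $S \subseteq S_+$, then $\ell_k = k$.
\end{lemma}
\begin{proof}
Split $\sum_j d_j \sigma_j = \Ps - \Ns$ into its positive and negative parts.
The divisor $\Ns$ is finite and flat over $R$, of some degree $\nu \geq 1$. It
is disjoint from $C_1$ and cuts out a divisor $N$ on $C_2$, with $A_2 + N \geq
0$. Put
\[
\Fs := \Ls_k(\Ns) = \OO_X(\Ps - kC_1).
\]
We regard sections of $\Fs$ as rational functions on $X$. They are regular
along $\Ns$, and restricting them gives an exact sequence
\begin{equation}
\label{eq:restriction}
0 \to \Ls_k \to \Fs \to \OO_{\Ns} \to 0.
\end{equation}

We first write down a basis of $H^0(X, \Fs)$. On the special fiber we have
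\[
0 \to \OO_{C_2}\big(A_2 + N - (k+1)y\big) \to \Fs|_C \to
\OO_{C_1}(A_1 + ky) \to 0.
\]
The outer terms have Euler characteristics $\nu - 1$ and $1$, and by Lemma
\ref{lem:general}(b) neither has any $H^1$. Consequently $H^1(X, \Fs) = 0$, and
$H^0(X, \Fs)$ is free of rank $\nu$ with reduction $H^0(C, \Fs|_C)$ modulo $t$.
The sections of $\Fs|_C$ that vanish on $C_1$ form the hyperplane
\[
W := H^0\big(C_2,\, A_2 + N - (k+1)y\big).
\]
The function $t^k$ is a section of $\Fs$ whose zero divisor $\Ps + kC_2$ does
not contain $C_1$, so its reduction is not in $W$. Lifting a basis of $W$ to
sections $f_2, \dots, f_\nu$, we therefore obtain a basis $t^k, f_2, \dots,
f_\nu$ of $H^0(X, \Fs)$.

By \eqref{eq:restriction}, $H^1(X, \Ls_k)$ is the cokernel of the restriction
map $H^0(X, \Fs) \to H^0(\OO_{\Ns}) \cong R^\nu$. In our basis this map has
determinant
\[
t^k \cdot \det\big( 1|_{\Ns},\, f_2|_{\Ns},\, \dots,\, f_\nu|_{\Ns} \big),
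\]
and we must show that the second factor is nonzero modulo $t$. So suppose that
$c + f$ vanishes on the scheme $N$, where $c \in \CC$ and $f \in W$. Then $c +
f \in H^0(C_2, A_2)$, and hence
\[
f \in V := \CC \cdot 1 + H^0(C_2, A_2) \subseteq H^0(C_2, A_2 + N).
\]
Lemma \ref{lem:general}(b) gives $h^0(C_2, A_2) = k$, so $\dim V \leq k+1$. The
space $V$ does not depend on $y$, and $f$ vanishes to order at least $k+1$ at
the general point $y$. Thus $f = 0$ by Lemma \ref{lem:general}(a), and then $c
= 0$ because $N \neq 0$.
\end{proof}

\begin{remark}
The excess $k = i - d_S$ also appears in \cite[proof of Theorem 6]{GZ}, where
it is attributed to Riemann's singularity theorem. In the situation of Lemma
\ref{lem:effective} one has $h^0(C_1, A_1 + (k-1)y) = 1$ by Lemma
\ref{lem:general}(b), so the limit bundle is a smooth point of the theta
divisor of $C_1$. The number $k$ is thus an order of contact with the theta
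divisor, which is why we compute it on the surface $X$.
\end{remark}

\section{The boundary coefficients}
\label{sec:boundary}
We can now collect the results.

\begin{theorem}[M\"uller]
\label{thm:main}
Let $g \geq 1$, and let $\dd \in \mathbb{Z}^n$ have sum $g-1$ and at least one
negative entry. Then in $\Pic(\Mgnbar)$
\begin{equation*}
\begin{split}
\big[ \Dd \big] ={}& -\lambda + \sum_{j=1}^n \binom{d_j+1}{2} \psi_j
- 0 \cdot \delta_0 \\
& - \sum_{\substack{i,\,S \\ S \subseteq S_+}}
\binom{\abs{d_S-i}+1}{2} \delta_{i:S}
- \sum_{\substack{i,\,S \\ S,\, S^c \not\subseteq S_+}}
\binom{d_S-i+1}{2} \delta_{i:S}.
\end{split}
\end{equation*}
\end{theorem}
\begin{proof}
By \eqref{eq:reduction} we only have to identify the $m_{i:S}$. Label a given
boundary divisor so that $k = i - d_S \geq 1$. Its other label then satisfies
$d_{S^c} - (g-i) = k-1 \geq 0$.

If $S \subseteq S_+$, Lemmas \ref{lem:twist} and \ref{lem:effective} give
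\[
m_{i:S} = \binom{k}{2} + k = \binom{k+1}{2} = \binom{\abs{d_S-i}+1}{2},
\]
as required. If $S \not\subseteq S_+$, Lemmas \ref{lem:twist} and
\ref{lem:noneffective} give
\[
m_{i:S} = \binom{k}{2} = \binom{\abs{d_{S^c}-(g-i)}+1}{2}
= \binom{d_{S^c}-(g-i)+1}{2} = \binom{d_S-i+1}{2},
\]
where the last equality is $\binom{k}{2} = \binom{1-k}{2}$. This is the
coefficient in the first sum when $S^c \subseteq S_+$, and the coefficient in
the second sum, under either label, when $S^c \not\subseteq S_+$.
\end{proof}

\end{document}
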